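\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title[Cancellation and embedding problems]{Cancellation and embedding problems for differential polynomials and multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide the cancellation and embedding problems for the differential affine plane in characteristic zero. Both have a negative answer: there is a differential algebra $A$ with $A\{w\}\simeq k\{x,y,z\}$ and $A\not\simeq k\{u,v\}$, and the pair $z^2$, $z+(z')^4$ embeds the differential line in the plane in a way that no automorphism rectifies. For populated multi-indices, i.e.\ free Novikov algebras, cancellation fails as well, whereas the Abhyankar--Moh--Suzuki theorem holds.
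\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This work is concerned with the algebra $k\{x_1,\dots,x_n\}$ of polynomials in $n$ unknown functions and their derivatives, over a field $k$ of characteristic zero, and with two questions about it.
\begin{itemize}
\item[(C)] If a differential algebra $A$ satisfies $A\{w\}\simeq k\{x_1,\dots,x_{n+1}\}$, is $A\simeq k\{x_1,\dots,x_n\}$?
\item[(E)] If $f,g$ generate the differential algebra $k\{z\}$, does an automorphism of $k\{x,y\}$ transform the pair $(f,g)$ into $(z,0)$?
\end{itemize}
Without derivatives, these are Zariski's cancellation problem and the embedding problem, two of the guiding questions of affine geometry (cf.\ e.g.\ \cite{Kraft}). In the plane both have a positive answer. For (C) with $n=2$ this is due to Fujita, Miyanishi and Sugie \cite{Fujita,MS}, and for (E) to Abhyankar, Moh and Suzuki \cite{AM,Suzuki}.

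\medskip

Differential monomials are the multi-indices of the diagram-free approach to regularity structures \cite{OSSW}. The populated ones span the free Novikov algebra \cite{DL}, so (C) and (E) have a second version, in which only populated multi-indices are allowed. Transferring theorems on polynomial rings to other free algebras is an established programme. For example, Drensky and Yu \cite{DY} posed the cancellation problem for free associative algebras and solved its first case. In our two settings, the closest results are the Freiheitssatz for Novikov algebras \cite{MLU}, a Jacobian criterion for dependence \cite{DU20}, a wild automorphism of the free Novikov algebra of rank three \cite{DU18}, and the description of the tame automorphism group of $k\{x,y\}$ as an amalgamated product \cite{DNU}. We know of no earlier answer to (C) or (E) in either setting. Linear equations cannot supply counterexamples, because ordinary differential operators over a field form a principal ideal domain.

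\medskip

Our multi-index setting follows Linares \cite{Lin}, who realized the insertion of one multi-index into another as a derivation commuting with the shift $D$, and used it to build translations of rough paths. Inserting into a fixed element $h$ is a differential operator $h_*$; in the theory of differential equations it is known as the Fr\'echet derivative, cf.\ \cite[Chapter 5]{Olver}. The leading coefficients of these operators tell us which translation to apply in order to lower the order of a pair. The relations between them obstruct the existence of coordinates.

\medskip

After some preparation in Section \ref{sec:2}, we show in Section \ref{sec:3} that (C) holds for $n=1$ and fails for $n=2$ (Theorem \ref{th:canc}). The counterexample is
\begin{equation}\label{eq:A}
A=k\{x,y,z\}/[E],\qquad E=x'y+z+\big(x^4(x'')^3z\big)'.
\end{equation}
Since $E$ is populated, it also defines a Novikov algebra which is not free but becomes free after adjoining one generator. We do not address $n\ge3$. In Section \ref{sec:4} we answer (E) in the negative (Theorem \ref{th:exotic}): the elements
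\begin{equation}\label{eq:fg}
f=z^2,\qquad g=z+(z')^4
\end{equation}
generate $k\{z\}$, and their relations do not even form a principal differential ideal. Finally, in Section \ref{sec:5} we prove that (E) does hold for populated multi-indices, with an automorphism composed of linear maps and translations (Theorem \ref{th:AM}). This is sharp, in that the corresponding statement with one more generator is false (Corollary \ref{cor:three}).

\medskip

Several ideas are borrowed. Passing from a stably free module to a counterexample to cancellation goes back to Hochster \cite{Hochster}. Our module is modelled on the non-free projective ideals of Ore extensions of Webber and Stafford \cite{Webber,Stafford}. Lemma \ref{lem:coord} is an algebraic relative of the ruled manifold criterion of control theory \cite{Rouchon}, and Lemma \ref{lem:cond} adapts an argument of Seidenberg \cite{Seidenberg}. Beyond standard commutative algebra, the proofs use only the description of free Novikov algebras in \cite{DL} and Rentschler's theorem \cite{Rentschler}, both of which are stated below.

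\section{Algebraic preliminaries}\label{sec:2}

This section fixes the notation and isolates three tools, each of which is used more than once. A \emph{differential algebra} is a commutative unital $k$-algebra with a $k$-linear derivation $D$, and homomorphisms commute with $D$. We write $h^{(j)}=D^jh$, and $[h]$ for the differential ideal generated by $h$. The fraction field of $k\{x\}$ is $k\langle x\rangle$. A \emph{coordinate system} of $k\{x,y\}$ is the image of $(x,y)$ under an automorphism.

\subsection{Multi-indices and insertion}

Let $C$ be a differential domain and $C\{z\}=C[z,z',z'',\dots]$. Put $\partial_j=\partial/\partial z^{(j)}$. The \emph{order} $\ord h$ is the largest $j$ with $\partial_jh\ne0$, and is $-\infty$ for $h\in C$. The order of a nonzero product is the maximum of the orders of its factors. Following \cite[Subsection 4.1]{Lin}, where the variables are $z^{(j)}/j!$, the insertion of $v$ into $h$ is
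\[
v\blacktriangleright h=\sum_{j\ge0}v^{(j)}\,\partial_jh=h_*v,\qquad h_*:=\sum_{j\ge0}(\partial_jh)D^j.
\]
Here $h_*$ belongs to the ring $C\{z\}[D]$ of differential operators. This ring is a domain, in which degrees in $D$ add under multiplication.

\begin{lemma}\label{lem:ins}
Let $h\in C\{z\}$.
\begin{enumerate}
\item[(i)] Insertion commutes with $D$, that is, $(h')_*=Dh_*$.
\item[(ii)] If $\ord h=q\ge0$ and $j\ge1$, then $h^{(j)}-(\partial_qh)z^{(q+j)}$ has order less than $q+j$. The elements $z,\dots,z^{(q-1)},h,h',\dots$ are algebraically independent over $C$. For $j\ge0$, a polynomial in $h,\dots,h^{(j)}$ which involves $h^{(j)}$ has order $q+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $C$-linear derivations $\partial_jD-D\partial_j$ and $\partial_{j-1}$ (with $\partial_{-1}=0$) agree on the variables, hence are equal. This is (i). Comparing leading coefficients in $(h^{(j)})_*=D^jh_*$ gives the first claim of (ii). The other two follow because the listed elements have strictly increasing orders.
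\end{proof}

For $\Phi\in C\{x,y\}$ and $f,g\in C\{z\}$, part (i) gives the chain rule
\begin{equation}\label{eq:chain}
\Phi(f,g)_*=\Phi_xf_*+\Phi_yg_*,\qquad \Phi_x:=\sum_j\frac{\partial\Phi}{\partial x^{(j)}}(f,g)\,D^j,
\end{equation}
with $\Phi_y$ defined likewise.

\medskip

We grade $k\{x_1,\dots,x_n\}$ by giving $x_i^{(j)}$ the \emph{weight} $1-j$, so that $D$ has weight $-1$. The monomials of weight one are the \emph{populated multi-indices}, and we denote their span by $T(x_1,\dots,x_n)$. Every differential algebra is a Novikov algebra for the product $a\circ b=ab'$. By \cite[Theorem 7.8]{DL}, $T(x_1,\dots,x_n)$ is the free Novikov algebra on $x_1,\dots,x_n$. Homomorphisms between these algebras are therefore substitutions of populated elements for the variables; those of the form $x_i\mapsto x_i+c_i$ are the \emph{translations} of \cite{Lin}. Taking weight-one components, we see that populated elements generate $T(x_1,\dots,x_n)$ as a Novikov algebra if and only if they generate $k\{x_1,\dots,x_n\}$ as a differential algebra.

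\subsection{Locally nilpotent derivations of the plane}

Let $K$ be a field of characteristic zero. Rentschler's theorem \cite{Rentschler} states that every locally nilpotent $K$-derivation of $K[a,b]$ has the form $\varphi(w)\,\partial/\partial\bar w$, where $K[w,\bar w]=K[a,b]$ and $\varphi$ is a polynomial. We need it in the following form.

\begin{lemma}\label{lem:ren}
Let $\alpha,\beta\in K[a,b]$ be nonzero and coprime, and let $\xi=\alpha\partial_a+\beta\partial_b$ be locally nilpotent.
\begin{enumerate}
\item[(i)] There are generators $w,\bar w$ of $K[a,b]$ with $\ker\xi=K[w]$, $\alpha=\partial_bw$ and $\beta=-\partial_aw$.
\item[(ii)] If $\xi\alpha=0$, then $\alpha\in K$ and $\beta\in K[a]$. If $\xi\beta=0$, then $\beta\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor $\varphi(w)$ divides $\alpha$ and $\beta$, so it is constant. Moreover, $\partial/\partial\bar w$ is a constant multiple of $(\partial_bw)\partial_a-(\partial_aw)\partial_b$. Rescaling $w$ gives (i). A partial derivative of $w$ has smaller degree than $w$, so it lies in $K[w]$ only if it is constant. If $\alpha$ is constant, then $w-\alpha b\in K[a]$. This gives (ii).
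\end{proof}

\subsection{A unimodular pair of operators}

Both counterexamples rest on one computation.

\begin{lemma}\label{lem:op}
Let $S$ be a differential algebra which is a unique factorization domain, and let $R=S[D]$. Let $\theta=cD$ with $c\in S$, and let $h\in S$ be a prime element which does not divide $\eta:=\theta(h)$. For $\lambda\in k^\times$ put $b=1+\lambda\eta^3\theta\in R$. Then:
\begin{enumerate}
\item[(i)] $Rh+Rb=R$;
\item[(ii)] the left ideal $I=\{\rho\in R\mid\rho b\in Rh\}$ is not principal.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=\theta(\eta)$. In $R$ we have $h\theta=\theta h-\eta$, and therefore
\begin{equation}\label{eq:hb}
hb\equiv-\lambda\eta^4\pmod{Rh}.
\end{equation}

(i) Let $e$ be the class of $1$ in $R/(Rh+Rb)$, so that $e=-\lambda\eta^3\theta e$. By \eqref{eq:hb}, $\eta^4e=0$. Applying $\theta$ gives $\eta^4\theta e=-4\eta^3\nu e$, whence
\[
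\eta e=-\lambda\eta^4\theta e=(4\lambda\eta^2\nu)\,\eta e=(4\lambda\eta^2\nu)^2\eta e=0.
\]
Applying $\theta$ again gives $\eta\theta e=-\nu e$, so $e=\lambda\eta^2\nu e=0$.

(ii) Since $Rh\cap S=Sh$, we have $\eta^4\notin Rh$. Thus \eqref{eq:hb} shows that $h\notin I$ and $h^2\in I$. The operator $\tilde b=b-4\lambda\eta^2\nu$ satisfies $\tilde b\eta^4=\eta^4b$. Using \eqref{eq:hb} once more,
\[
(\lambda\eta^4+\tilde bh)\,b\equiv\lambda\eta^4b-\lambda\tilde b\eta^4=0\pmod{Rh}.
\]
Hence $I$ contains $\lambda\eta^4+\tilde bh$, which is not in $Rh$. Suppose now that $I=Rr$. From $h^2\in I$ we get that $r\in S$ and that $r$ divides $h^2$. From $I\not\subset Rh$ we get that $h$ does not divide $r$. So $r$ is a unit, contradicting $h\notin I$.
\end{proof}

\section{Cancellation}\label{sec:3}

We first show that any fibration of the differential plane which is generically a family of lines is a coordinate projection. We then exhibit a stably trivial fibration which is not one.

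\subsection{Lowering the order of coordinates}

\begin{lemma}\label{lem:coord}
Let $\cP$ be a differential polynomial algebra over $k$ in two variables. Assume that some localization $\Sigma^{-1}\cP$, with $0\notin\Sigma$, is a differential polynomial algebra $C\{z\}$ over a differential subalgebra $C$. Then $\cP$ has a coordinate system $(u,v)$ with $C\cap\cP=k\{u\}$.
\end{lemma}

\begin{proof}
Orders and the derivations $\partial_j$ refer to the variable $z$. Let $(u,v)$ be a coordinate system with $0\le q=\ord u\le p=\ord v$. We shall construct another one in which the sum of the orders is smaller, possibly $-\infty$.

Put $s=p-q$, $F=\partial_qu$ and $G=\partial_pv$, and write $G/F=\beta/\alpha$ with $\alpha,\beta\in\cP$ coprime. They remain coprime in the factorial ring $\Sigma^{-1}\cP$, so
\begin{equation}\label{eq:mu}
F=\mu\alpha,\qquad G=\mu\beta,\qquad 0\ne\mu\in C\{z\}.
\end{equation}
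In particular, $\ord\alpha\le q$ and $\ord\beta\le p$. Let $n\ge0$ be minimal such that $\alpha$ and $\beta$ belong to
\[
\cP_n:=k[u,\dots,u^{(s+n)},v,\dots,v^{(n)}].
\]
By Lemma \ref{lem:ins}, on $\cP_n$ we have
\[
\partial_{p+n}=\mu\,\xi,\qquad \xi:=\alpha\frac{\partial}{\partial u^{(s+n)}}+\beta\frac{\partial}{\partial v^{(n)}}.
\]
Thus $\xi$ preserves $\cP_n$ and strictly lowers the degree in $z^{(p+n)}$, so it is locally nilpotent. We apply Lemma \ref{lem:ren} with $a=u^{(s+n)}$ and $b=v^{(n)}$, over the field $K$ generated by the other variables of $\cP_n$.

If $n\ge1$, then $\partial_{p+n}$ kills $\alpha$ and $\beta$. Hence $\alpha,\beta\in K\cap\cP_n=\cP_{n-1}$, which contradicts minimality. So $n=0$.

If $s=0$, then $K=k$ and Lemma \ref{lem:ren} (i) provides generators $w,\bar w$ of $k[u,v]$ with $\partial_pw=0$. They form a coordinate system of $\cP$ with $\ord w<p$ and $\ord\bar w\le p$, as required.

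If $s\ge1$, then $\partial_p\alpha=0$. By Lemma \ref{lem:ren} (ii), $\alpha$ and $\beta$ lie in $k[u,\dots,u^{(s)}]$. Since $\ord\alpha\le q$, Lemma \ref{lem:ins} (ii) gives $\alpha\in k[u]$. Now $\alpha$ divides $F$, whose degree in $z^{(q)}$ is smaller than that of $u$, so $\alpha\in k$. Choose $H\in k[u,\dots,u^{(s)}]$ with $\partial H/\partial u^{(s)}=\beta/\alpha$. Then $(u,v-H)$ is a coordinate system, and $\partial_p(v-H)=G-F\beta/\alpha=0$. Hence $\ord(v-H)<p$.

After finitely many steps we reach a coordinate system with $u\in C$. The elements of $\Sigma$ are units of $C\{z\}$, so their inverses lie in $C$; therefore $v\notin C$. By Lemma \ref{lem:ins} (ii), no element of $k\{u\}\{v\}$ which involves some $v^{(j)}$ belongs to $C$.
\end{proof}

\subsection{A stably free differential plane}

Let $R=k\{x\}[D]$, and let $\dagger$ be the anti-automorphism of $R$ which fixes $k\{x\}$ and sends $D$ to $-D$. We apply Lemma \ref{lem:op} with
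\[
\theta=xD,\qquad h=x',\qquad\eta=xx'',\qquad\lambda=-1,\qquad b=1-x^4(x'')^3D.
\]
The relation in \eqref{eq:A} then reads $E=hy+b^\dagger z$. The operators $h$ and $b$ have weight zero, so $E$ is populated. By Lemma \ref{lem:op} (i) there are $c_1,c_2\in R$ with
\begin{equation}\label{eq:split}
hc_1+b^\dagger c_2=1,
\end{equation}
and we may take them of weight zero. Besides $A$, we consider the Novikov algebra
\[
N:=T(x,y,z)/(E).
\]
Its free product with $T(w)$ is $N*T(w)=T(x,y,z,w)/(E)$.

\begin{lemma}\label{lem:stable}
$A\{w\}\simeq k\{x,y,z\}$ and $N*T(w)\simeq T(x,y,z)$.
\end{lemma}

\begin{proof}
Consider the substitutions which fix $x$ and are otherwise given by
\[
\phi:\ y\mapsto y+c_1w,\ \ z\mapsto z+c_2w;\qquad\qquad
\psi:\ y\mapsto y-c_1E,\ \ z\mapsto z-c_2E,\ \ w\mapsto E.
\]
By \eqref{eq:split}, $\psi(E)=0$ and $\phi(E)=E+w$. Hence $\psi$ is defined on $A\{w\}$, and $\psi\phi$ is the identity of $k\{x,y,z\}$. Moreover, $\phi\psi$ sends $(y,z,w)$ to $(y-c_1E,\,z-c_2E,\,w+E)$, so it is the identity of $A\{w\}$.

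All the substituted elements are populated. Also, $c_iE$ lies in the Novikov ideal generated by $E$, since $c_iw\in T(x,w)$ is linear in $w$. The same maps therefore give the second isomorphism.
\end{proof}

We grade $A=\bigoplus_{d\ge0}A_d$ by the total degree in $y$, $z$ and their derivatives. Then $A_0=k\{x\}$, and $A_1=(Ry\oplus Rz)/RE$ is a left $R$-module.

\begin{lemma}\label{lem:notfree}
$A_1$ is not isomorphic to $R$.
\end{lemma}

\begin{proof}
A linear map $A_1\to R$ is a pair $(\sigma_1,\sigma_2)\in R^2$ with $h\sigma_1+b^\dagger\sigma_2=0$, and it is determined by $\sigma_2$. So the right module $\operatorname{Hom}_R(A_1,R)$ is isomorphic to $I^\dagger$, with $I$ as in Lemma \ref{lem:op} (ii). It is not cyclic.
\end{proof}

\begin{theorem}\label{th:canc}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(i)] If a differential algebra $C$ satisfies $C\{w\}\simeq k\{x,y\}$, then $C\simeq k\{x\}$.
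\item[(ii)] The algebra $A$ of \eqref{eq:A} satisfies $A\{w\}\simeq k\{x,y,z\}$, but $A\not\simeq k\{u,v\}$.
\item[(iii)] The Novikov algebra $N$ satisfies $N*T(w)\simeq T(x,y,z)$, but it is not free. In particular, a retract of a free Novikov algebra need not be free.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem:coord} with $\Sigma=\{1\}$.

For (ii), by Lemma \ref{lem:stable} only the last assertion remains. Suppose that $A$ is a differential polynomial algebra in two variables. After inverting $\Sigma=k\{x\}\setminus\{0\}$, the relation $E=0$ can be solved for $y$, so $\Sigma^{-1}A=k\langle x\rangle\{z\}$. By the grading, $k\langle x\rangle\cap A=A_0$. Lemma \ref{lem:coord} thus yields a coordinate system $(u,v)$ with $k\{u\}=A_0$. Subtracting from $v$ its component of degree zero, we may assume that $v\in A_+:=\bigoplus_{d>0}A_d$. Then $A=A_0\{v\}$ and $A_+=[v]$. Consequently $A_1\simeq A_+/A_+^2$ is a free $R$-module with basis $v$, contradicting Lemma \ref{lem:notfree}.

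For (iii), let $S$ be a differential algebra. Differential homomorphisms $A\to S$ and Novikov homomorphisms $N\to S$ both correspond to solutions of $E=0$ in $S^3$. If $N$ were free, its rank would be $\dim N/(N\circ N)=2$. Then $A$ and $k\{u,v\}$ would represent the same functor, contradicting (ii). Finally, $N$ is a retract of $N*T(w)$.
\end{proof}

\begin{remark}
Part (iii) separates multi-indices from trees. Rooted trees span the free pre-Lie algebra, and in characteristic zero all its subalgebras are free \cite{DoU}, so cancellation holds there.
\end{remark}

\section{Embeddings of the differential line}\label{sec:4}

In this section $f$ and $g$ are given by \eqref{eq:fg}. We write $\cO=k\{z\}$, $\cO_j=k[z,\dots,z^{(j)}]$ and $B=k\{f,g\}\subset\cO$. The insertion operators are
\begin{equation}\label{eq:lin}
f_*=2z,\qquad g_*=1+4(z')^3D,
\end{equation}
so Lemma \ref{lem:op} applies with $\theta=D$, $h=z$ and $\lambda=4$. Its first part will show that $B=\cO$, and its second part that the embedding cannot be rectified.

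\subsection{Surjectivity}

\begin{lemma}\label{lem:fin}
There is $m\ge0$ such that $\cO=B[z,\dots,z^{(m)}]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:op} (i), $\rho f_*+\sigma g_*=1$ for some $\rho,\sigma\in\cO[D]$. Suppose that these operators have degree at most $r$ in $D$ and coefficients in $\cO_l$, and put $m=l+r+1$. For $n>m$ write
\[
D^n\rho=\sum_j\rho_jD^j,\qquad D^n\sigma=\sum_j\sigma_jD^j.
\]
By the Leibniz rule, $\rho_j,\sigma_j\in\cO_m$ for $j\ge n-1$. Lemma \ref{lem:ins} (i) gives
\[
D^n=\sum_j\big(\rho_j\,(f^{(j)})_*+\sigma_j\,(g^{(j)})_*\big),
\]
and the summands with $j\le n-2$ have degree less than $n$ in $D$. Now set
\[
P:=\sum_{j\ge n-1}\big(\rho_jf^{(j)}+\sigma_jg^{(j)}\big)\in B[z,\dots,z^{(m)}].
\]
For $i\ge n$, the derivation $\partial_i$ kills the coefficients $\rho_j,\sigma_j$ of this sum. Comparing the coefficients of $D^i$ above, we find $\partial_nP=1$ and $\partial_iP=0$ for $i>n$. Thus $z^{(n)}-P\in\cO_{n-1}$, and the claim follows by induction on $n$.
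\end{proof}

\begin{lemma}\label{lem:cond}
There is $M\ge1$ such that $f^M\cO\subset B$.
\end{lemma}

\begin{proof}
Put $c=f^2$. By Lemma \ref{lem:fin}, it suffices to find for each $j$ an exponent $e$ with $c^e\cO_j\subset B$. We have
\[
cz=f^2g-\tfrac1{16}(f')^4\in B.
\]
Since also $z^2\in B$, it follows that $cz^n\in B$ for all $n\ge0$. This is the case $j=0$.

The Taylor map $\tau(h)=\sum_ih^{(i)}t^i/i!$ is a ring homomorphism $\cO\to\cO[[t]]$ which sends $B$ into $B[[t]]$. Hence $\tau(c)\tau(z)^n\in B[[t]]$ for all $n$. Assume that $c^e\cO_{j-1}\subset B$, and let $Q=\sum_{i<j}z^{(i)}t^i/i!$. Then $c^eQ^n\in B[t]$ for all $n$, so by the binomial formula
\[
c^e\,\tau(c)\,\big(\tau(z)-Q\big)^n\in B[[t]].
\]
The coefficient of $t^{jn}$ shows that $c^{e+1}(z^{(j)})^n\in B$ for all $n$. Therefore $c^{2e+1}\cO_j\subset B$.
\end{proof}

\begin{lemma}\label{lem:surj}
$B=\cO$.
\end{lemma}

\begin{proof}
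The conductor $\fc=\{h\in\cO\mid h\cO\subset B\}$ is an ideal of $\cO$ contained in $B$. It is stable under $D$, because $h'a=(ha)'-ha'$. Suppose that $\fc\ne\cO$. By Lemma \ref{lem:cond}, $\fc$ contains a power of $z$. In characteristic zero the radical of a differential ideal is differential, so the radical of $\fc$ is the maximal ideal $\fm=[z]$. Put $\fn=\fm\cap B$. Then $B/\fc$ is a local ring with maximal ideal $\fn/\fc$ and residue field $k$. By Lemma \ref{lem:fin}, $\cO/\fc$ is generated over it by finitely many nilpotent elements, so it is a finite module.

The ring $\cO/(\fc+\fn\cO)$ is therefore local and finite-dimensional over $k$. Its maximal ideal equals its own square, because
\[
z^{(j)}=g^{(j)}-D^j\big((z')^4\big)\in\fn+\fm^2\qquad\text{for all }j.
\]
So this ring is $k$, that is, $\cO=B+\fn\cO$. Nakayama's lemma, applied to the finite $B/\fc$-module $\cO/B$, gives $\cO=B$. Then $1\in\fc$, a contradiction.
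\end{proof}

\subsection{The ideal of relations}

For later use we allow coefficients which are not constant.

\begin{theorem}\label{th:exotic}
Let $K$ be a differential field of characteristic zero. The homomorphism
\[
\pi:K\{x,y\}\to K\{z\},\qquad x\mapsto z^2,\quad y\mapsto z+(z')^4,
\]
is surjective, and its kernel is not generated by one element as a differential ideal. In particular, there is no coordinate system $(u,v)$ with $\pi(u)=z$ and $\pi(v)=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:surj} for $k=\mathbb Q$, there is $\Gamma\in\mathbb Q\{x,y\}$ with $\Gamma(f,g)=z$. Thus $\pi$ is surjective. Let $J=\ker\pi$ and $R=K\{z\}[D]$. Let $\mathbf a$ be the column with entries $f_*,g_*$, and let
\[
Z=\{\rho\in R^2\mid\rho\,\mathbf a=0\}
\]
be the left module of rows which annihilate it. For $\Phi\in K\{x,y\}$ put $\ell(\Phi)=(\Phi_x,\Phi_y)$, as in \eqref{eq:chain}. The chain rule gives $\ell(J)\subset Z$ and $\ell(\Gamma)\,\mathbf a=1$. Furthermore,
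\begin{equation}\label{eq:Rlin}
\ell(\Phi')=D\ell(\Phi),\qquad\ell(\Psi\Phi)=\pi(\Psi)\ell(\Phi)\qquad\text{for }\Phi\in J,\ \Psi\in K\{x,y\}.
\end{equation}
The elements $x-f(\Gamma)$ and $y-g(\Gamma)$ lie in $J$, and their images under $\ell$ are the two rows of the matrix $1-\mathbf a\,\ell(\Gamma)$. Every $\rho\in Z$ satisfies $\rho=\rho\,(1-\mathbf a\,\ell(\Gamma))$, so $\ell(J)=Z$.

If $J=[\Phi]$, then \eqref{eq:Rlin} gives $Z=R\,\ell(\Phi)$. Projecting to the second entry, the left ideal $\{\rho\in R\mid\rho g_*\in Rf_*\}$ would be principal. In view of \eqref{eq:lin}, this contradicts Lemma \ref{lem:op} (ii). Finally, a coordinate system as in the statement would give $J=[v]$.
\end{proof}

\begin{remark}
Neither counterexample is visible without derivatives. If these are set to zero, $A$ becomes $k[x,y]$ and \eqref{eq:fg} becomes the parabola $(z^2,z)$.
\end{remark}

\section{Embeddings based on multi-indices}\label{sec:5}

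We now show that the phenomenon of Theorem \ref{th:exotic} cannot occur for populated multi-indices. As in Lemma \ref{lem:coord}, the aim is to lower the order by a translation. The difference is that $f$ and $g$ now satisfy a relation, so the ratio of the leading coefficients has to be expressed in terms of them by another argument.

\subsection{Two generators}

We keep the notation $\cO$, $\cO_j$. Let $f,g$ be arbitrary generators of the differential algebra $\cO$ with
\[
1\le q:=\ord f\le p:=\ord g,
\]
and set
\[
s=p-q,\qquad F=\partial_qf,\qquad G=\partial_pg,\qquad\kappa=G/F,\qquad W=k[f,\dots,f^{(s)},g]\subset\cO_p.
\]
We shall use that, in characteristic zero, the derivative of an element algebraic over a field $L$ lies in the field generated by that element, $L$ and $DL$.

\begin{lemma}\label{lem:double}
The elements $f,\dots,f^{(s)},g$ are algebraically independent, and $\kappa\in\Frac W$.
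\end{lemma}

\begin{proof}
The derivatives of $f$ are independent by Lemma \ref{lem:ins} (ii). If $g$ were algebraic over $k\langle f\rangle$, so would be all its derivatives, and hence $z$. Since $q\ge1$, the same lemma excludes this.

Let $L=\Frac\cO_p$ and $L_0=\Frac W$, and suppose that $\kappa\notin L_0$. Then $\kappa\otimes1-1\otimes\kappa$ is a nonzero element of the reduced ring $L\otimes_{L_0}L$, so some prime ideal avoids it. We obtain a field $\Omega$ and two embeddings $\sigma_1,\sigma_2:L\to\Omega$ which agree on $L_0$ and differ at $\kappa$.

We extend their restrictions to $\cO_p$ to algebra homomorphisms $\cO\to\Omega$, one variable at a time. For $n\ge1$, Lemma \ref{lem:ins} (ii) gives
\[
f^{(s+n)}\in Fz^{(p+n)}+\cO_{p+n-1},\qquad g^{(n)}\in Gz^{(p+n)}+\cO_{p+n-1}.
\]
The requirement that $\sigma_1$ and $\sigma_2$ agree on these two elements is a linear system for the two unknowns $\sigma_i(z^{(p+n)})$. Up to sign, its determinant is
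\[
\sigma_1(F)\,\sigma_2(F)\,\big(\sigma_1(\kappa)-\sigma_2(\kappa)\big)\ne0,
\]
so it can be solved. The resulting homomorphisms agree on all derivatives of $f$ and $g$. Hence they agree on $\cO$, which contradicts $\sigma_1(\kappa)\ne\sigma_2(\kappa)$.
\end{proof}

We may thus write $\kappa=\beta/\alpha$, with $\alpha,\beta$ coprime in the polynomial ring $W$.

\begin{lemma}\label{lem:gcd}
No common factor of $\alpha$ and $\beta$ in $\cO_p$ involves $z^{(p)}$.
\end{lemma}

\begin{proof}
Let $w$ be an irreducible common factor which involves $z^{(p)}$, and let $L=\Frac(\cO_p/(w))$. This is a finite extension of $k(z,\dots,z^{(p-1)})$. It has a unique $k$-derivation which sends the class of $z^{(i)}$ to that of $z^{(i+1)}$ for all $i<p$. The quotient map $\cO_p\to L$ therefore extends to a differential homomorphism $\cO\to L$.

The images of $f,\dots,f^{(s-1)}\in\cO_{p-1}$ are algebraically independent. Let $L_1$ be the algebraic closure in $L$ of the field they generate over $k$; it has transcendence degree $s$. The kernel of $W\to L$ is a prime ideal containing the coprime elements $\alpha,\beta$, so it has height at least two. Hence the image of $W$ has transcendence degree at most $s$, and the images of $f^{(s)}$ and $g$ lie in $L_1$. It follows that $L_1$ is stable under $D$ and contains the image of $k\{f,g\}=\cO$. Thus $L_1=L$ and $s=p$, contradicting $q\ge1$.
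\end{proof}

\begin{lemma}\label{lem:kappa}
The derivation $\xi=\alpha\,\partial/\partial f^{(s)}+\beta\,\partial/\partial g$ of $W$ is locally nilpotent. If $s\ge1$, then
\begin{equation}\label{eq:kappa}
\kappa\in k(f)[f',\dots,f^{(s)}].
\end{equation}
\end{lemma}

\begin{proof}
Let $\deg$ be the degree in $z^{(p)}$, extended to $\Frac\cO_p$, and put $\mu=F/\alpha=G/\beta$. If $d$ is the greatest common divisor of $\alpha$ and $\beta$ in $\cO_p$, then $\alpha/d$ divides $F$. Thus $d\mu\in\cO_p$, and Lemma \ref{lem:gcd} gives $\deg\mu\ge0$. By Lemma \ref{lem:ins}, $\partial_p=\mu\xi$ on $W$. So $\xi$ strictly lowers $\deg$, and it is locally nilpotent.

Let $s\ge1$. Then $\deg\mu+\deg\alpha=\deg F=0$, so $\deg\alpha=0$ and $\xi\alpha=0$. Lemma \ref{lem:ren} (ii), over the field $k(f,\dots,f^{(s-1)})$, shows that $\alpha$ and $\beta$ do not involve $g$. Hence $\kappa\in k(f)(f',\dots,f^{(s)})$. On the other hand, with $L=\Frac\cO_q\supset k(f)$, Lemma \ref{lem:ins} (ii) gives
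\[
\kappa=G/F\in L[z^{(q+1)},\dots,z^{(p)}]=L[f',\dots,f^{(s)}].
\]
Divisibility of polynomials is not affected by extending the field of coefficients, and \eqref{eq:kappa} follows.
\end{proof}

So far the weight has played no role. It is needed to remove the denominator in \eqref{eq:kappa}.

\begin{theorem}\label{th:AM}
Let $f,g$ generate the Novikov algebra $T(z)$. Then $(f,g)$ can be brought to $(z,0)$ by finitely many invertible linear transformations and translations
\[
(f,g)\mapsto\big(f,\,g-H(f)\big),\qquad H\in T(z).
\]
In particular, for every surjective homomorphism $\pi:T(x,y)\to T(z)$ there are free generators $u,v$ of $T(x,y)$ with $\pi(u)=z$ and $\pi(v)=0$.
\end{theorem}

\begin{proof}
These transformations preserve the property of being a generating pair of populated elements. A populated element of order zero is a multiple of $z$. If the pair contains such an element, a linear transformation and one translation finish the proof. If one member vanishes, the other generates $\cO$, so it has order zero by Lemma \ref{lem:ins} (ii). We may therefore assume that $1\le q\le p$, and by induction on $p+q$ it suffices to lower the order of $g$.

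The elements $F$ and $G$ are homogeneous of weights $q$ and $p$, so $\kappa$ is homogeneous of weight $s$. As $W$ is a graded polynomial ring, the coprime numerator and denominator $\beta,\alpha$ are homogeneous too.

If $s=0$, then $\alpha$ and $\beta$ are forms of the same degree in $f,g$. By Lemmas \ref{lem:kappa} and \ref{lem:ren} (i), they are up to sign the partial derivatives of one of two generators of $k[f,g]$. The Jacobian determinant of these generators is a nonzero constant, so $\alpha$ and $\beta$ do not both vanish at the origin. Hence they are constants, and $g-\kappa f$ has order less than $p$.

If $s\ge1$, then by \eqref{eq:kappa} and homogeneity $\kappa$ is a linear combination of monomials
\[
f^{e}\prod_{j=1}^s(f^{(j)})^{e_j},\qquad e_j\ge0,\qquad e=s+\sum_{j=1}^s(j-1)e_j.
\]
In particular $e>0$, so $\kappa\in k[f,\dots,f^{(s)}]$. Integrating each monomial with respect to $f^{(s)}$, which has weight $1-s$, we obtain $H\in T(z)$ of order $s$ with $\partial H(f)/\partial f^{(s)}=\kappa$. Then $\partial_p\big(g-H(f)\big)=G-\kappa F=0$, so $g-H(f)$ has order less than $p$.

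For the last assertion, apply the same transformations to the pair $(x,y)$.
\end{proof}

\begin{remark}
For the pair \eqref{eq:fg}, the ratio of the leading coefficients is $\kappa=(f')^3/(4f^2)$. This is a denominator of exactly the kind that the population condition rules out.
\end{remark}

\subsection{Three generators}

An additional variable can compensate the weights, and this brings the example of Section \ref{sec:4} back into the populated setting. In $k\{a,z\}$ put
\[
c=a'',\qquad\zeta=cz,\qquad X=cz^2,\qquad Y=z+a^8c^3(\zeta')^4.
\]
Both $X$ and $Y$ are populated.

\begin{corollary}\label{cor:three}
The homomorphism $T(a,x,y)\to T(a,z)$ given by $(a,x,y)\mapsto(a,X,Y)$ is surjective, and its kernel is not a principal ideal. In particular, the kernel is not generated by a member of a free generating set.
\end{corollary}

\begin{proof}
The derivation $\theta=a^2cD$ preserves $k\{a,X,Y\}$, and
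\begin{equation}\label{eq:hom}
cX=\zeta^2,\qquad cY=\zeta+(\theta\zeta)^4.
\end{equation}
The identity $\Gamma(z^2,z+(z')^4)=z$ holds for every element of every $\mathbb Q$-algebra with a derivation. Applied to $\zeta$ and $\theta$, it gives $\zeta\in k\{a,X,Y\}$. Hence $z=Y-a^8c^3(\zeta')^4\in k\{a,X,Y\}$, which proves surjectivity.

Choose a preimage $\Lambda\in T(a,x,y)$ of $z$. The kernel $J$ of $k\{a,x,y\}\to k\{a,z\}$ is the differential ideal generated by the populated elements $x-X(a,\Lambda)$ and $y-Y(a,\Lambda)$. If the Novikov kernel were generated by one element $\Phi$, we would thus have $J=[\Phi]$. Now extend the coefficients to $K=k\langle a\rangle$. Since $a^2c$ is invertible in $K$, the derivations $D$ and $\theta$ have the same differential ideals. With respect to $\theta$, the rings $K\{x,y\}$ and $K\{z\}$ are differential polynomial algebras in $(cx,cy)$ and in $\zeta$, respectively. By \eqref{eq:hom}, our homomorphism is that of Theorem \ref{th:exotic} for the differential field $(K,\theta)$, whose kernel is not principal.
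\end{proof}

\end{document}
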